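\documentclass[oneside, 12pt]{amsart}
\usepackage{amssymb, amsmath, mathrsfs}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\shL}{\mathscr{L}}
\newcommand{\maxid}{\mathfrak{m}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ra}{\rightarrow}
\newcommand{\dashra}{\dashrightarrow}

\begin{document}

\title[Hypersurfaces without rational curves]
{Geometrically rational hypersurfaces without rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14M20, 14J70, 14G05, 14G17}

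\begin{abstract}
Over every imperfect field and in every dimension, we construct a regular, geometrically rational hypersurface that is smooth outside a single point and has a rational point, but contains no rational curve, even over the separable closure. Over finitely generated fields its rational points are finite in number. This strengthens a theorem of Oguiso and Schr\"oer. We also obtain smooth hypersurfaces that are geometrically unirational but not unirational, and geometrically rational examples with only toric singularities.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Throughout, $F$ is a field of characteristic $p>0$, and a \emph{variety} is a geometrically integral separated $F$-scheme of finite type. A variety $X$ is \emph{rational} when its function field is purely transcendental over $F$, and \emph{unirational} when it embeds into such a field. The adverb \emph{geometrically} refers to the base-change to an algebraic closure. By a \emph{rational curve} on $X$ we mean a non-constant rational map $\PP^1\dashra X$ that is defined over $F$.

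Koll\'ar proved that a smooth cubic hypersurface of dimension at least two is unirational as soon as it has a rational point \cite{Kollar 2002}. In Question 1.3 of that paper he considered smooth projective, geometrically unirational varieties over infinite fields, and asked whether the implications
\begin{equation}
\label{implications}
\text{$X$ unirational}\quad\Longrightarrow\quad
\text{$X(F)$ Zariski dense}\quad\Longrightarrow\quad
X(F)\neq\varnothing
\end{equation}
can be strict. He also found regular cubics in characteristic three with only three rational points. Oguiso and Schr\"oer extended these to all $p\geq3$ by means of the equation
$$
y^p-yz^{p-1}+t_1x_1^p+\ldots+t_nx_n^p=0.
$$
For $p$-independent scalars $t_1,\ldots,t_n$ this defines a regular, geometrically rational hypersurface that is not unirational, although its rational points are dense when $F$ is separably closed (\cite{Oguiso; Schroeer 2020}, Section 2). They also gave a cubic surface of this kind for $p=2$.

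These examples are non-smooth along a divisor, so they are not even geometrically normal. They also need $[F:F^p]\geq p^n$, which for $n\geq2$ excludes all global function fields. The present paper removes both features, and shows that \emph{a single non-smooth point suffices to exclude all rational curves, over any imperfect field}. Given $n\geq1$, choose a power $q>n^3$ of the characteristic and put $d=q^2$. We consider the hypersurface $X\subset\PP^{n+1}$ with equation
$$
x^d+ty_0^d+\sum_{j=1}^n y_{j-1}y_j^{d-1}+\sum_{a=2}^r t^aM_a^q=0,
$$
where $M_2,\ldots,M_r$ are the monomials $y_i^{kn^2}y_j^{q-kn^2}$ with $1\leq i<j\leq n$ and $0\leq k\leq n$.

\begin{maintheorem}
{\rm (see Thm.\ \ref{main})}
Let $F$ be any imperfect field, and let $t\in F$ not be a $p$-th power. Then the following hold:
\begin{enumerate}
\item The hypersurface $X$ is regular, and smooth outside a single closed point. For $n\geq2$ it is geometrically normal.
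\item It contains no rational curve, over $F$ or over any separable extension. In particular it is not unirational.
\item It becomes rational over $F(t^{1/d})$.
\item It has a rational point.
\item For separably closed $F$, the set $X(F)$ is Zariski dense.
\item For $F$ finitely generated over a perfect field, $X(F)$ is finite. For $F=k(t)$, with $k$ arbitrary, it consists of one point.
\end{enumerate}
\end{maintheorem}

Both the hypothesis on $F$ and the size of the non-smooth locus are optimal for (ii): a smooth projective, geometrically rational variety of positive dimension acquires rational curves over the separable closure, and regular means smooth over a perfect field. The price is a larger degree than in \cite{Oguiso; Schroeer 2020}, and a different splitting field in (iii).

Statement (vi) covers the fields $k(t_1,\ldots,t_n)$, with $t=t_1$. In the version of \cite{Oguiso; Schroeer 2020} that we cite, Theorem 2.7 (vi) asserts finiteness for all subfields of $k((t_1,\ldots,t_n))$. This cannot hold for the Laurent series field itself, because Hensel's Lemma solves $y^p-y+\sum t_ix_i^p=0$ for arbitrary power series $x_i$.

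The last non-smooth point can be removed if one asks only for geometric unirationality, as Koll\'ar did. Both implications \eqref{implications} are then strict already for hypersurfaces:

\begin{maintheorem}
{\rm (see Thm.\ \ref{smooth})}
Over every imperfect field $F$ and for every $n\geq2$, there is a smooth, geometrically unirational hypersurface in $\PP^{n+1}$ that has a rational point and is not unirational over any separable extension. Its rational points are dense if $F$ is separably closed, and not dense if $F$ is finitely generated over a perfect field.
\end{maintheorem}

One may also keep geometric rationality and make the singularities mild, rather than few:

\begin{maintheorem}
{\rm (see Thm.\ \ref{toric})}
If $[F:F^p]\geq p^{2p-1}$, there is a regular projective, geometrically rational variety of dimension $p$ that has a rational point, is not unirational over any separable extension, and whose geometric singularities are toric and canonical. For $p=2$ it is a conic bundle whose geometric singularities are twelve ordinary double points.
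\end{maintheorem}

We do not settle whether a \emph{smooth} projective, geometrically \emph{rational} variety with a rational point can fail to be unirational. To our knowledge this is open even for surfaces; compare \cite{Colliot-Thelene 2022} and \cite{Cheltsov et al 2026}.

Several earlier results are close to ours. For $n=1$, finiteness over global fields is a special case of Voloch's theorem on curves that change genus \cite{Voloch 1991}. The product of such a curve with a projective space is not unirational, but it is ruled and non-smooth along a divisor. Voloch also pointed out a geometrically unirational surface over $\FF_p(t)$ with dense rational points that is not unirational (\cite{Voloch 1995}, Remark 3). Wound unipotent groups give affine examples with few rational points or rational curves; see Oesterl\'e \cite{Oesterle 1984} and Rosengarten \cite{Rosengarten 2023}. In the positive direction, Bernasconi and Tanaka give unirationality criteria for regular del Pezzo surfaces of degree three and four \cite{Bernasconi; Tanaka 2024}.

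Our use of many high powers of monomials is inspired by the hyperbolic hypersurfaces of Masuda and Noguchi \cite{Masuda; Noguchi 1996} and Brotbek \cite{Brotbek 2017}. Here the place of Wronskians is taken by operators that are linear over $q$-th powers and extract the coefficient of $t^a$. They do not survive the extraction of roots of $t$, which leaves room for geometric rationality. The parametrization in the second theorem extends Shioda's for Fermat surfaces \cite{Shioda 1974}. The third theorem uses inseparable cyclic covers, in the spirit of \cite{Kollar 1995}.

\medskip
Section \ref{Generalities} sets up the height estimates and explains the optimality statements. Section \ref{One point} contains the proof of the main theorem. Smooth hypersurfaces are treated in Section \ref{Smooth hypersurfaces}, and the examples with toric singularities in Section \ref{Pencils}.

\section{Generalities}
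\label{Generalities}

We begin with heights. Let $C$ be a regular proper integral curve over some field of characteristic $p$, with function field $K$. To each closed point we attach the valuation $v$ given by the order of vanishing times the degree of the point. Thus $\sum_v v(f)=0$ for $f\in K^\times$. The \emph{height} of a point in $\PP^m(K)$ is
$$
h(w_0:\ldots:w_m)=-\sum_v\min_i v(w_i)\geq 0.
$$
It is the degree of the pull-back of $\O(1)$ to $C$. If it vanishes, the ratios of the coordinates lie in $H^0(C,\O_C)$. For $u\in K$ put $h(u)=h(1:u)=\sum_v\max(0,-v(u))$. If $w_j\neq0$, then
\begin{equation}
\label{ratios}
h(w_0:\ldots:w_m)\leq\sum_{i\neq j}h(w_i/w_j).
\end{equation}

\begin{lemma}
\label{lacunary}
Let $u,g,f_1,\ldots,f_m\in K$ with $g\neq0$, and let $0\leq e_0<\ldots<e_m$ be integers whose consecutive differences are at least $e>0$. Suppose that
$$
g\,u^{e_k}=\sum_{j=1}^m b_{kj}f_j\qquad(0\leq k\leq m)
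$$
for some $b_{kj}\in K$ with $v(b_{kj})\geq\beta_v$, where almost all $\beta_v$ vanish and $\beta=-\sum_v\beta_v$ is non-negative. Then $e\,h(u)\leq m\beta$.
\end{lemma}

\proof
The matrix $(b_{kj})$ has $m+1$ rows and rank $s\leq m$. By Cramer's Rule there is a non-trivial relation between the rows in which every coefficient $\gamma_k$ is zero or, up to sign, a minor of size $s$. Hence
$$
\sum_k\gamma_ku^{e_k}=0\quad\text{and}\quad v(\gamma_k)\geq s\beta_v.
$$
Let $l$ be the largest index with $\gamma_l\neq0$. If $v(u)<0$, then $l\geq1$, and comparing the top term with the others gives $v(\gamma_l)+e_lv(u)\geq s\beta_v+e_{l-1}v(u)$. So for every $v$ we have
$$
v(\gamma_l)\geq s\beta_v+e\max(0,-v(u)).
$$
Summation over $v$ yields $0\geq -s\beta+e\,h(u)$.
\qed

\medskip
Now fix a power $q>1$ of $p$ and an element $t\in K$. A \emph{system of projections} consists of $K^q$-linear maps $\rho_0,\ldots,\rho_{q-1}:K\ra K$ and numbers $\delta_v\geq0$, almost all zero, with two properties:
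\begin{itemize}
\item $\rho_a(t^a)=1$, and $\rho_a(t^b)=0$ for all $0\leq b<q$ with $b\neq a$;
\item $v(f)\geq0$ implies $v(\rho_a(f))\geq-\delta_v$.
\end{itemize}
We call $\delta=\sum_v\delta_v$ its \emph{defect}. Suppose that $w_0,\ldots,w_m\in K$ are not all zero, and put $\mu_v=\min v(w_i)$. Then every monomial $P$ of degree $q$ in the $w_i$ satisfies
\begin{equation}
\label{estimate}
v(\rho_a(P))\geq q\mu_v-\delta_v.
\end{equation}
Indeed, if $v(w_i)=\mu_v$, then $\rho_a(P)=w_i^q\rho_a(P/w_i^q)$ and $v(P/w_i^q)\geq0$.

\begin{lemma}
\label{projections}
A system of projections exists in each of the following cases:
\begin{enumerate}
\item We have $t\in F\smallsetminus F^p$ and $C=T\otimes_kF$, where $T$ is a smooth proper geometrically connected curve over a subfield $k\subset F^q$.
\item The curve $C$ is defined over a perfect field $k$, and $t\notin K^p$.
\end{enumerate}
The defect can be taken to be zero in case {\rm (i)}, and in case {\rm (ii)} if $K=k(t)$.
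\end{lemma}

\proof
(i) Since $t\notin F^p$, the powers $1,t,\ldots,t^{q-1}$ are linearly independent over $F^q$. So there are $F^q$-linear maps $\rho_a:F\ra F$ with the prescribed values on them. For each affine open set $\Spec(R)\subset T$, the endomorphism $\operatorname{id}\otimes\rho_a$ of $R\otimes_kF$ is linear over $R\otimes_kF^q$, and this subring contains all $q$-th powers. The rule $f/g^q\mapsto(\operatorname{id}\otimes\rho_a)(f)/g^q$ extends it to a $K^q$-linear map on $K$, which is independent of $R$. Every element of a local ring of $C$ can be written as $f/g^q$ with $g$ a unit in that ring. Hence the extension preserves all local rings.

(ii) Here $1,t,\ldots,t^{q-1}$ is a basis of $K$ over $K^q$, which determines the $\rho_a$. Cover $C$ by finitely many affine open sets $\Spec(R)$. Each $R$ has finitely many generators $g_i$ as an $R^q$-module. They also generate each local ring of $\Spec(R)$ over its subring of $q$-th powers. So the poles of the finitely many functions $\rho_a(g_i)$ provide the $\delta_v$.

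For $K=k(t)$, the map $\rho_a$ sends $t^i$ to $t^{i-a}$ if $i\equiv a$ modulo $q$, and to zero otherwise. It thus preserves $k[t]$ and $k[t^{-1}]$, and we can take $\delta_v=0$.
\qed

\medskip
The next result converts a height bound into statements about rational curves and rational points.

\begin{proposition}
\label{criterion}
Let $U\subset\PP^m$ be a locally closed subscheme over $\FF_p(t)$. Suppose there are constants $q$ and $\gamma$ such that, whenever $K\supset\FF_p(t)$ carries a system of projections of defect $\delta$, all points in $U(K)$ have height at most $\gamma\delta$. Let $F\supset\FF_p(t)$ be a field with $t\notin F^p$.
\begin{enumerate}
\item For $T$ as in Lemma \ref{projections}, every rational map $T\otimes_kF\dashra U_F$ is constant. In particular, $U_F$ contains no rational curve.
\item If $F=k(t)$ with $k$ perfect, every point in $U(F)$ has homogeneous coordinates in $k$.
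\item If $F$ is finitely generated over a perfect field $k$, then $U(F)$ is finite.
\end{enumerate}
\end{proposition}

\proof
In (i) and (ii) there is a system of defect zero, so the points in question have height zero. For rational curves take $k=\FF_p$ and $T=\PP^1$.

For (iii), note that $dt\neq0$ in $\Omega^1_{F/k}$. So $t$ belongs to a separating transcendence basis $t,s_1,\ldots,s_l$. Let $k'$ be an algebraic closure of $k(s_1,\ldots,s_l)$. A compositum $Fk'$ is finite and separable over $k'(t)$, so $t$ is not a $p$-th power there. After enlarging $F$, we may thus assume that $k$ is algebraically closed and that $F=k(C)$ for a smooth proper curve $C$.

Choose a system of projections on $F$, say of defect $\delta$. The morphisms $C\ra\PP^m_k$ of degree at most $\gamma\delta$ form a $k$-scheme $H$ of finite type. The vanishing of a given form with coefficients in $F$ along such a morphism is a closed condition on $H$. Hence the morphisms whose generic point lies in $U$ form a locally closed subset $S\subset H$, and $S(k)=U(F)$ by the height bound.

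If this set is infinite, then $S$ contains an integral curve. Let $T$ be its smooth proper model. The generic point of $T$ defines a point of $U$ with values in $k(C\times T)$ that does not come from $U(F)$. This contradicts (i), because $k\subset F^q$.
\qed

\medskip
We close the section with two standard observations that limit the shape of possible examples. We write $\Sing(X/F)$ for the locus where $X$ is not smooth. We also use that rational points are dense on a geometrically reduced scheme of finite type over a separably closed field (\cite{Oguiso; Schroeer 2020}, Lemma 1.6).

\begin{proposition}
\label{limits}
\begin{enumerate}
\item Over a separably closed field, a smooth projective, geometrically rational variety $X$ of dimension $n\geq1$ contains a rational curve.
\item If $[F:F^p]=p^r$ and $X\subset\PP^{n+1}$ is a regular hypersurface, then $\Sing(X/F)$ has dimension less than $r$.
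\end{enumerate}
\end{proposition}

\proof
(i) Over the algebraic closure, a birational map $\PP^n\dashra X$ is defined along a general line. Its restriction $\varphi:\PP^1\ra X$ is non-constant, and $\varphi^*T_X$ contains $T_{\PP^n}|\PP^1$ as a subsheaf of full rank. Therefore $H^1(\PP^1,\varphi^*T_X)=0$, and the scheme of non-constant morphisms $\PP^1\ra X$ is smooth at $\varphi$. Its smooth locus is thus non-empty and has a rational point.

(ii) Let $f$ be the equation. Let $\partial_1,\ldots,\partial_r$ be the derivations of $F$ dual to a $p$-basis, acting on coefficients. For $a\in X$ and $R=\O_{\PP^{n+1},a}$, regularity means that the local equation is not in $\maxid_R^2$. The map $\maxid_R/\maxid_R^2\ra\Omega^1_{R/\FF_p}\otimes\kappa(a)$ is injective, because $\kappa(a)$ is separable over $\FF_p$. So some partial derivative of $f$, or some $\partial_if$, is non-zero at $a$. Consequently the projective set $\Sing(X/F)$ misses the common zero locus of the $r$ forms $\partial_if$, which gives the bound.
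\qed

\medskip
Thus over a global function field, a regular hypersurface can only have finitely many non-smooth points.

\section{Hypersurfaces with one non-smooth point}
\label{One point}

Let $F$ be imperfect, and choose $t\in F\smallsetminus F^p$. Fix $n\geq1$ and a power $q>n^3$ of $p$, and put $d=q^2$. We use homogeneous coordinates $x,y_0,\ldots,y_n$ on $\PP^{n+1}$. Let $M_2,\ldots,M_r$ be a list without repetitions of the monomials
\begin{equation}
\label{monomials}
y_i^{kn^2}y_j^{q-kn^2},\qquad 1\leq i<j\leq n,\quad 0\leq k\leq n.
\end{equation}
For $n=1$ the list is empty and $r=1$. In all cases $r\leq1+(n^3-n)/2<q$. The subject of this section is the hypersurface $X\subset\PP^{n+1}$ given by the vanishing of
\begin{equation}
\label{main equation}
f=x^d+ty_0^d+\sum_{j=1}^n y_{j-1}y_j^{d-1}+\sum_{a=2}^r t^aM_a^q.
\end{equation}
The first sum controls the singularities, and the second will control the heights.

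\begin{proposition}
\label{regular}
The set $\Sing(X/F)$ consists of one closed point, and $X$ is regular.
\end{proposition}

\proof
Only the first sum contributes to the partial derivatives. We have
$$
\frac{\partial f}{\partial x}=0,\qquad
\frac{\partial f}{\partial y_0}=y_1^{d-1},\qquad
\frac{\partial f}{\partial y_j}=y_{j+1}^{d-1}-y_{j-1}y_j^{d-2}\quad(1\leq j\leq n),
$$
where $y_{n+1}=0$. Since $d\geq4$, induction on $j$ shows that their common zero locus is the line $y_1=\ldots=y_n=0$. On this line $f$ restricts to $x^d+ty_0^d$, which is irreducible because $t\notin F^p$. So the scheme-theoretic intersection of the line with $X$ is a single reduced point $P$. The maximal ideal of the $n$-dimensional ring $\O_{X,P}$ is therefore generated by the $n$ elements $y_j/y_0$, $1\leq j\leq n$, and this ring is regular.
\qed

\begin{proposition}
\label{rational}
The scheme $X$ is geometrically integral. Over the field $E=F(t^{1/d})$, the open set $y_1\neq0$ becomes isomorphic to $\AA^n_E$.
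\end{proposition}

\proof
Replace the coordinate $x$ by $\xi=x+t^{1/d}y_0$. Then
$$
f=y_0y_1^{d-1}+\xi^d+G(y_1,\ldots,y_n)
$$
for some form $G$. This is linear in $y_0$ with coprime coefficients, hence irreducible over every extension of $E$. On the chart $y_1=1$, the equation expresses $y_0$ as a polynomial in $\xi,y_2,\ldots,y_n$.
\qed

\begin{proposition}
\label{height}
Suppose that $K\supset\FF_p(t)$ carries a system of projections of defect $\delta$. Then all solutions of $f=0$ in $\PP^{n+1}(K)$ have height at most $2n\delta$.
\end{proposition}

\proof
Let $(x:y_0:\ldots:y_n)$ be a solution of height $h$, and let $\mu_v$ be the minimal valuation of its coordinates. With $M_0=x^q$ and $M_1=y_0^q$, the equation reads
$$
\sum_{a=0}^r t^aM_a^q+\sum_{j=1}^n (y_j^{q-1})^q\cdot y_{j-1}y_j^{q-1}=0.
$$
Apply $\rho_a$, and put $b_{aj}=-\rho_a(y_{j-1}y_j^{q-1})$. Using \eqref{estimate} we obtain
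\begin{equation}
\label{split}
M_a^q=\sum_{j=1}^n b_{aj}\,y_j^{d-q},\qquad v(b_{aj})\geq q\mu_v-\delta_v\qquad(0\leq a\leq r).
\end{equation}

We first eliminate $x$ and $y_0$. The cases $a=0,1$ show that $y_1,\ldots,y_n$ are not all zero. Let $\nu_v\geq\mu_v$ be their minimal valuation. If $\nu_v>\mu_v$, then $\mu_v$ equals $v(x)$ or $v(y_0)$, and the same two cases give
$$
d\mu_v\geq q\mu_v-\delta_v+(d-q)\nu_v.
$$
Hence $\nu_v-\mu_v\leq\delta_v$ for all $v$, and
\begin{equation}
\label{first step}
h\leq h(y_1:\ldots:y_n)+\delta.
\end{equation}

Now let $j$ be the largest index with $y_j\neq0$. For $1\leq i<j$ put $u=y_i/y_j$. The $q$-th powers of the monomials \eqref{monomials} attached to the pair $(i,j)$ are the elements $y_j^d\,u^{kqn^2}$, for $0\leq k\leq n$. By \eqref{split}, Lemma \ref{lacunary} applies with $m=n$, $e=qn^2$ and $\beta=qh+\delta$. It gives $qn^2h(u)\leq n(qh+\delta)$, so $h(u)\leq(h+\delta)/n$. There are at most $n-1$ such indices $i$. With \eqref{ratios} and \eqref{first step} we conclude that
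$$
h\leq\frac{n-1}{n}(h+\delta)+\delta,
$$
and thus $h\leq2n\delta$.
\qed

\medskip
Together these propositions give the main result:

\begin{theorem}
\label{main}
Let $F$ be a field of characteristic $p>0$, let $t\in F\smallsetminus F^p$, and let $n\geq1$. The hypersurface $X\subset\PP^{n+1}$ defined by \eqref{main equation} satisfies:
\begin{enumerate}
\item It is regular, and smooth outside a single closed point. For $n\geq2$ it is geometrically normal.
\item It contains no rational curve, over $F$ or over any separable extension. In particular it is not unirational.
\item It becomes rational over $F(t^{1/d})$.
\item It has a rational point.
\item For separably closed $F$, the set $X(F)$ is Zariski dense.
\item For $F$ finitely generated over a perfect field, $X(F)$ is finite. For $F=k(t)$, with $k$ arbitrary, it consists of one point.
\end{enumerate}
\end{theorem}

\proof
Assertion (i) follows from Proposition \ref{regular} and Serre's criterion for normality. Proposition \ref{rational} gives (iii), and also (v) because $X$ is geometrically reduced. Each monomial \eqref{monomials} is divisible by some $y_j$ with $j\geq2$. Hence the point $Q$ with $y_1=1$ and all other coordinates zero lies on $X$, which proves (iv).

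By Proposition \ref{height}, we may apply Proposition \ref{criterion} to the hypersurface $f=0$ over $\FF_p(t)$. The element $t$ does not become a $p$-th power in a separable extension of $F$. This gives the absence of rational curves in (ii), and the finiteness in (vi). Since $F$ is infinite, a dominant rational map from $\PP^n$ would restrict to a rational curve on a general line. So $X$ is not unirational.

Finally let $F=k(t)$. We may assume that $k$ is algebraically closed, and then each rational point has coordinates in $k$. Comparing coefficients of $t^a$ in \eqref{main equation}, we find $y_0=0$ and $M_2=\ldots=M_r=0$. The list \eqref{monomials} contains $y_2^q,\ldots,y_n^q$, so $y_2=\ldots=y_n=0$. The equation now gives $x=0$, and the point is $Q$.
\qed

\medskip
In view of Proposition \ref{limits}, the theorem characterizes imperfect fields. They are exactly the fields that carry a regular projective, geometrically rational variety of positive dimension with no rational curve over the separable closure.

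\section{Smooth hypersurfaces}
\label{Smooth hypersurfaces}

Again let $t\in F\smallsetminus F^p$, and now suppose $n\geq2$. Choose a power $c$ of $p$ with $c>2(n+1)(n+2)$, and put $q=c^{n+3}$ and $d=q^2$. We use coordinates $x_1,x_2,y_1,\ldots,y_n$ on $\PP^{n+1}$. Let $M_1,\ldots,M_r$ be the monomials
$$
w^{c^k}y_1^{q-c^k},\qquad 0\leq k\leq n+2,
$$
where $w$ runs through the $n+1$ coordinates other than $y_1$. All of them are divisible by $y_1$, and $r=(n+1)(n+3)<q$. Let $X\subset\PP^{n+1}$ be the zero-scheme of
\begin{equation}
\label{smooth equation}
f=\sum_{i=1}^2(x_iy_i^d+y_ix_i^d)+\sum_{j=3}^ny_j^{d+1}+y_1\sum_{a=1}^rt^aM_a^q,
\end{equation}
and let $U\subset X$ be the open set $y_1\neq0$. The first two sums can be written as $\sum_w w'w^d$. Here $w$ runs through all $n+2$ coordinates, and the involution $w\mapsto w'$ exchanges $x_i$ and $y_i$ for $i=1,2$.

\begin{proposition}
\label{is smooth}
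The hypersurface $X$ is smooth, hence geometrically integral.
\end{proposition}

\proof
We have $\partial f/\partial x_1=y_1^d$, so $X$ is smooth along $U$. Where $y_1=0$, all $M_a$ vanish and $\partial f/\partial w'=w^d$ for every coordinate $w$. These derivatives have no common zero.
\qed

\begin{proposition}
\label{is unirational}
There are a finite purely inseparable extension $F\subset E$ and a dominant, purely inseparable rational map $\PP^n_E\dashra X\otimes_FE$.
\end{proposition}

\proof
Set $y_1=1$, and consider the projection $U\ra\AA^{n-1}$ given by $y_2,\ldots,y_n$. Its generic fiber $Z$ is a plane affine curve over $L=F(y_2,\ldots,y_n)$. All exponents of $x_1$ and $x_2$ in \eqref{smooth equation} are powers of $p$. So $Z$ has an equation
$$
A_1(x_1)+A_2(x_2)+g=0
$$
with additive polynomials $A_1,A_2$ and $g\in L$. The curve is smooth, since the derivative with respect to $x_1$ equals one. The leading form is $x_1^d+y_2x_2^d$. It is irreducible over the separable closure of $L$, where $y_2$ is not a $p$-th power. Hence $Z$ is geometrically irreducible.

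Over the perfect closure of $L$ we use the Euclidean algorithm for additive polynomials, as in the theory of forms of the additive group \cite{Russell 1970}. Suppose both $A_i$ are non-zero, say with $\deg A_1\leq\deg A_2$, and put $e=\deg A_2/\deg A_1$. A suitable substitution $x_1\mapsto x_1+\lambda x_2^e$ keeps the shape of the equation and $A_1$, and lowers the degree of $A_2$. After finitely many steps, one of the two polynomials is zero. Then $Z$ is the product of $\AA^1$ with a finite scheme. The latter is \'etale and geometrically connected, so it is a rational point.

The resulting isomorphism with $\AA^1$ is already defined over a field
$$
L'=E(y_2^{1/p^\nu},\ldots,y_n^{1/p^\nu}),
$$
with $\nu\geq0$ and $E$ finite and purely inseparable over $F$. The function field of $Z\otimes_LL'$ is therefore purely transcendental over $E$. It is a finite purely inseparable extension of the function field of $X\otimes_FE$.
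\qed

\begin{proposition}
\label{smooth height}
Suppose that $K\supset\FF_p(t)$ carries a system of projections of defect $\delta$. Then all solutions of $f=0$ in $\PP^{n+1}(K)$ with $y_1\neq0$ have height at most $\delta$.
\end{proposition}

\proof
Let $h$ be the height of such a solution. Multiplying the equation by $y_1^{q-1}$ and applying $\rho_a$ gives
$$
y_1^qM_a^q=-\sum_w\rho_a(w'y_1^{q-1})\,w^d\qquad(1\leq a\leq r).
$$
The sum has $n+2$ terms, and its coefficients obey \eqref{estimate}. Fix a coordinate $w$ other than $y_1$, and put $u=w/y_1$. Among the left-hand sides we find the $n+3$ elements $y_1^{q+d}u^{qc^k}$. Lemma \ref{lacunary}, with $m=n+2$, $e=q(c-1)$ and $\beta=qh+\delta$, yields
$$
h(u)\leq\frac{n+2}{c-1}(h+\delta)\leq\frac{h+\delta}{2(n+1)}.
$$
Summing over the $n+1$ choices of $w$ and using \eqref{ratios}, we get $h\leq(h+\delta)/2$.
\qed

\begin{theorem}
\label{smooth}
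Let $t\in F\smallsetminus F^p$ and $n\geq2$. The hypersurface $X\subset\PP^{n+1}$ defined by \eqref{smooth equation} satisfies:
\begin{enumerate}
\item It is smooth.
\item Over any separable extension of $F$, all its rational curves lie in the hyperplane $y_1=0$, and it is not unirational.
\item It becomes unirational over a finite purely inseparable extension.
\item It has a rational point.
\item For separably closed $F$, the set $X(F)$ is Zariski dense.
\item For $F$ finitely generated over a perfect field, all but finitely many rational points lie in the hyperplane $y_1=0$.
\end{enumerate}
\end{theorem}

\proof
Propositions \ref{is smooth} and \ref{is unirational} give (i), (iii) and (v). The line $y_1=\ldots=y_n=0$ lies on $X$, whence (iv). By Proposition \ref{smooth height}, the open set $U$ satisfies the hypothesis of Proposition \ref{criterion}. Assertions (ii) and (vi) follow as in the proof of Theorem \ref{main}.
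\qed

\medskip
Taking for $F$ the separable closure of $\FF_p(t)$, and then $\FF_p(t)$ itself, we see that neither implication in \eqref{implications} can be reversed for smooth hypersurfaces. The condition $n\geq2$ is necessary, because a smooth projective curve of genus zero with a rational point is $\PP^1$.

\section{Pencils with toric singularities}
\label{Pencils}

In this section we assume that $F$ contains $p$-independent scalars $t_1,\ldots,t_{2p-1}$. This means that there are derivations $\partial_i$ of $F$ with $\partial_it_i=1$ and $\partial_it_j=0$ for $j\neq i$. Such scalars exist precisely if $[F:F^p]\geq p^{2p-1}$, and they remain $p$-independent in separable extensions.

Let $Y=\PP^1\times\PP^{p-1}$, with coordinates $(z_0:z_1)$ and $(y_1:\ldots:y_p)$, and let $\shL=\O_Y(3,1)$. Put
$$
\Delta=z_0^{3p}+z_0^{2p-1}z_1^{p+1}+z_1^{3p},\qquad W=y_1\cdots y_p.
$$
The polynomial $\Delta(1,z)$ has derivative $z^p$, so its $3p$ roots are distinct. The linear forms
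$$
\ell_1=y_1,\qquad\ell_j=y_j-y_p\quad(1<j<p),\qquad\ell_p=y_p
$$
are linearly independent. Let $M_1,\ldots,M_{2p-1}$ be the sections $z_0^3\ell_j$ with $j<p$ and $z_1^3\ell_j$ with $j\leq p$ of the sheaf $\shL$, numbered so that $M_1=z_0^3y_1$ and $M_2=z_1^3y_1$. Their only common zero is the point $b=((1:0),(0:1:\ldots:1))$. Inside the total space of $\shL$, with fiber coordinate $x$, we define $X$ by
\begin{equation}
\label{pencil equation}
x^p+\sum_{i=1}^{2p-1}t_iM_i^p+\Delta W=0.
\end{equation}
This is finite and flat over $Y$, hence projective of dimension $p$. The projection $X\ra\PP^1$ is a pencil of hypersurfaces of degree $p$ in $\PP^p$.

\begin{proposition}
\label{pencil geometry}
The scheme $X$ is regular and has a rational point. It becomes rational over $E=F(t_1^{1/p},\ldots,t_{2p-1}^{1/p})$. Over an algebraic closure $\bar F$, the complete local rings at its singular closed points have the form
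$$
\bar F[[\xi,u_1,\ldots,u_p]]/(\xi^p-u_1\cdots u_m),\qquad 2\leq m\leq p.
$$
\end{proposition}

\proof
The point over $b$ is given by $x=0$, so it is rational. On the chart $z_0=y_p=1$, the derivative of the equation with respect to $y_1$ equals one at this point, so $X$ is smooth there. At any other point some $M_i$ is a unit. The derivation $\partial_i$, acting on coefficients, sends the equation to $M_i^p$. Hence the equation is not in the square of the maximal ideal, and $X$ is regular.

Over $E$ we substitute $\xi=x+\sum t_i^{1/p}M_i$, and the equation becomes $\xi^p+\Delta W=0$. Since $\Delta W$ is not a $p$-th power and $X$ is flat over $Y$, the scheme $X$ is geometrically integral. On the chart $z_0=y_p=1$ we can solve for $y_1$, which gives rationality. The derivative with respect to $y_1$ also shows smoothness where $\Delta W\neq0$. Over $\bar F$, the divisor $\Delta W=0$ has simple normal crossings, and this gives the local form.
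\qed

\medskip
These singularities are normal, toric and Gorenstein, and therefore canonical. For $p=2$ they are ordinary double points, lying over the twelve points $\Delta=W=0$.

\begin{proposition}
\label{vertical}
Let $K$ be the function field of a projective space over a field $L$. Suppose that $F\subset K$, and that the $\partial_i$ extend to derivations of $K$ that preserve the local rings of all prime divisors. Then the image of $X(K)\ra\PP^1(K)$ lies in $\PP^1(L)$.
\end{proposition}

\proof
Suppose that some point has $z_0=1$ and $z=z_1\notin L$. Write $\Delta=1+z^{p+1}+z^{3p}$, which is a non-constant element of $K$. Applying $\partial_i$ to \eqref{pencil equation} gives
\begin{equation}
\label{derived}
M_i^p=-z^pW\,\partial_iz-\Delta\,\partial_iW.
\end{equation}
This holds for every scaling of the $y_j$. Define
$$
A=\partial_1z,\qquad B=\partial_2z,\qquad C=(B-z^{3p}A)/\Delta.
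$$

Let $v$ be the valuation of a prime divisor with $v(\Delta)>0$; such divisors exist. Then $z$ is a unit at $v$. Scale the $y_j$ so that their minimal valuation is zero. Then some $M_i$ is a unit, so $W$ is a unit by \eqref{derived}. In particular $M_1=y_1$ is a unit, and \eqref{derived} for $i=1$ shows that $A\neq0$. Moreover, the identity $M_2^p=z^{3p}M_1^p$ turns into
$$
z^pW\,(B-z^{3p}A)=-\Delta\,(\partial_2W-z^{3p}\partial_1W).
$$
Hence $v(C)\geq0$.

Let $Z_0$ and $Z_\infty$ be the divisors of zeros and poles of $z$. They have the same positive degree. By the previous paragraph, $A$, $B$ and $C$ have no poles outside $Z_\infty$. Along $Z_\infty$ we use $\partial_iz=-z^2\partial_i(1/z)$ and $v(\Delta)=3p\,v(z)$. It follows that the poles of all three functions are bounded by $2Z_\infty$.

For degree reasons, a function with poles bounded by $2Z_\infty$ that vanishes along $3Z_0$ is zero. The definition of $C$ can be rewritten as
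$$
B-C=z^{p+1}\bigl(C+z^{2p-1}(A+C)\bigr).
$$
Since $p+1\geq3$, we get $B-C=0$. Then $C=-z^{2p-1}(A+C)$, and $2p-1\geq3$ gives $C=0$. Thus $A=0$, a contradiction.
\qed

\begin{theorem}
\label{toric}
Let $t_1,\ldots,t_{2p-1}\in F$ be $p$-independent. The projective variety $X$ defined by \eqref{pencil equation} satisfies:
\begin{enumerate}
\item It is regular, and its geometric singularities are toric and canonical. For $p=2$ they are twelve ordinary double points.
\item Over any separable extension of $F$, all its rational curves lie in fibers of $X\ra\PP^1$, and it is not unirational.
\item It becomes rational after adjoining the $p$-th roots of the $t_i$.
\item It has a rational point.
\item For separably closed $F$, the set $X(F)$ is Zariski dense.
\item For a rational function field $F=k(t_1,\ldots,t_{2p-1})$, all rational points lie in the fiber $z_1=0$.
\end{enumerate}
\end{theorem}

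\proof
Proposition \ref{pencil geometry} gives (i), (iii), (iv) and (v). For (ii) it suffices to work over $F$ itself. Apply Proposition \ref{vertical} to the function field of $\PP^m_F$, with the $\partial_i$ acting on coefficients. It shows that every rational map $\PP^m\dashra X$ lands in a fiber.

For (vi), regard $K=F$ as the function field of $\PP^{2p-1}_k$, with $\partial_i=\partial/\partial t_i$. These derivations preserve the polynomial ring. They lower degrees, so they map the local ring of the hyperplane at infinity into its maximal ideal $\maxid$. By Proposition \ref{vertical}, we may take $z_0,z_1\in k$ for any rational point. Scale the $y_j$ so that their minimal valuation at infinity is zero. Then $M_i^p=-\partial_i(\Delta W)$ lies in $\maxid$ for all $i$. In particular $z_1^3\ell_j\in\maxid$ for all $j$. Some $\ell_j$ is a unit, so $z_1=0$.
\qed

\medskip
For $p=2$, the twelve double points can be resolved over the algebraic closure. They are invisible on $X$ itself, which is regular. Yet they suffice to confine all rational curves over the separable closure to the fibers of the conic bundle.

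\begin{thebibliography}{99}

\bibitem{Bernasconi; Tanaka 2024}
F.\ Bernasconi, H.\ Tanaka:
Geometry and arithmetic of geometrically integral regular del Pezzo surfaces.
Preprint, arXiv:2408.11378.

\bibitem{Brotbek 2017}
D.\ Brotbek:
On the hyperbolicity of general hypersurfaces.
Publ.\ Math.\ Inst.\ Hautes \'Etudes Sci.\ 126 (2017), 1--34.

\bibitem{Cheltsov et al 2026}
I.\ Cheltsov, K.\ Loginov, D.\ Orlov, Y.\ Prokhorov:
Unirational del Pezzo surfaces of degree one.
Preprint, arXiv:2608.15435.

\bibitem{Colliot-Thelene 2022}
J.-L.\ Colliot-Th\'el\`ene:
Une liste de probl\`emes.
arXiv:2212.05791.

\bibitem{Kollar 1995}
J.\ Koll\'ar:
Nonrational hypersurfaces.
J.\ Amer.\ Math.\ Soc.\ 8 (1995), 241--249.

\bibitem{Kollar 2002}
J.\ Koll\'ar:
Unirationality of cubic hypersurfaces.
J.\ Inst.\ Math.\ Jussieu 1 (2002), 467--476.

\bibitem{Masuda; Noguchi 1996}
K.\ Masuda, J.\ Noguchi:
A construction of hyperbolic hypersurface of $\PP^n(\mathbb{C})$.
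Math.\ Ann.\ 304 (1996), 339--362.

\bibitem{Oesterle 1984}
J.\ Oesterl\'e:
Nombres de Tamagawa et groupes unipotents en caract\'eristique $p$.
Invent.\ Math.\ 78 (1984), 13--88.

\bibitem{Oguiso; Schroeer 2020}
K.\ Oguiso, S.\ Schr\"oer:
Unirationality and geometric unirationality for hypersurfaces in positive characteristics.
arXiv:2002.09228, version of 19 February 2020.

\bibitem{Rosengarten 2023}
Z.\ Rosengarten:
Rigidity and unirational groups.
Preprint, arXiv:2307.04649.

\bibitem{Russell 1970}
P.\ Russell:
Forms of the affine line and its additive group.
Pacific J.\ Math.\ 32 (1970), 527--539.

\bibitem{Shioda 1974}
T.\ Shioda:
An example of unirational surfaces in characteristic $p$.
Math.\ Ann.\ 211 (1974), 233--236.

\bibitem{Voloch 1991}
J.\ F.\ Voloch:
A Diophantine problem on algebraic curves over function fields of positive characteristic.
Bull.\ Soc.\ Math.\ France 119 (1991), 121--126.

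\bibitem{Voloch 1995}
J.\ F.\ Voloch:
Curves that change genus can have arbitrarily many rational points.
Preprint, arXiv:alg-geom/9506009.

\end{thebibliography}

\end{document}
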